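\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cG}{{\cal G}}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\id}{{\rm id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{center}
{\large\bf Local inverse scattering for $2$-dimensional vector fields}

\vskip 5pt
{\large\bf and unique continuation for the Pavlov hierarchy}

\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove uniqueness from local data, for potentials of arbitrary size, in the
inverse scattering problem for the vector field
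$\partial_y+(p+v_x)\partial_x$ of the Pavlov hierarchy. If two potentials in a
strip have the same scattering data on a connected open set of characteristics,
and agree near one of these characteristics, then they agree on all of them. No
analyticity is required, and the dependence on $y$ may be merely measurable.
For rapidly decreasing potentials we obtain a nonlinear version of Helgason's
support theorem. Suitable countable sets of values of $p$ determine every
compactly supported potential. It also follows that all the nonlinear flows of
the hierarchy have a two-time unique continuation property.
\end{abstract}

\section{Introduction}

This paper concerns the inverse scattering problem for a one-parameter family
of $2$-dimensional vector fields when only a part of the scattering data is
known, and its consequences for the associated hierarchy of PDEs.

The $n$-th flow of the hierarchy \cite{MS} is the condition that
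\beq\label{Lax}
\hat L=\partial_y+(p+v_x)\partial_x,\qquad
\hat M_n=\partial_t+\Big(p^n+\sum_{k=1}^nA_kp^{n-k}\Big)\partial_x,
\qquad A_1=v_x,
\eeq
commute for every $p$. For $n=2$ and $A_2=-v_y$ it is the Pavlov equation
\cite{Pavlov,Duna}
\beq\label{Pavlov}
v_{xt}+v_{yy}+v_xv_{xy}-v_yv_{xx}=0 .
\eeq

Manakov and Santini \cite{MS} solved the Cauchy problem for these flows
formally, by an Inverse Scattering Transform (IST) whose central step is the
recovery of $v$ from the scattering data of the dynamical systems
$dx/dy=p+v_x$. Grinevich, Santini and Wu \cite{GSW} made the method rigorous
for (\ref{Pavlov}) with small compactly supported data. Wu \cite{Wu} treated
the direct problem for Schwartz potentials of any size and, under compact
support assumptions, the inverse problem and the Cauchy problem for short
times. All these inversions need the data of {\it all} the trajectories, since
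they start from a Riemann problem on the whole line for every real $p$.

Here we show that {\it the inverse problem is local: the data of a connected
open family of trajectories determine the potential in the region they sweep,
once it is known near one of them} (Theorem \ref{T1}). There is no restriction
on the size of the potential or on the size of the family. For rapidly
decreasing potentials, the class of \cite{MS}, the distant trajectories can
replace the known one (Theorem \ref{T2}). Combined with the $t$-evolution of
the data, this gives a uniqueness theorem for all the flows with $n\ge2$
(Theorem \ref{T3}). We know of no earlier result with incomplete data for this
transform.

For small fields the direct problem reduces to the Radon transform, and the
corresponding linear statements are the support theorems of Helgason \cite{He}
and Strichartz \cite{St}; see also \cite{GS}, where linear tomography with an
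obstacle is discussed in connection with (\ref{Pavlov}). At a nonzero potential
the linearized transform is a weighted integral over non-analytic plane curves,
and for such transforms local uniqueness is not automatic. It holds for lines
with analytic weights \cite{BQ} and for geodesics in dimension at least three
\cite{UV}, but it fails in the plane for some smooth positive weights
\cite{Bo}. Local theorems on smooth Riemannian surfaces have appeared very
recently \cite{R1,R2}; they concern the geodesics of a metric and are not used
here.

We regard the analytic eigenfunctions, as functions of $p$, as holomorphic
discs with boundary on a real surface, in the spirit of LeBrun and Mason
\cite{LM}. The main step is to push such a disc off the surface except at one
value of $p$, where its boundary crosses the surface at a point with known
data. The disc can then be moved in from infinity, by a form of Hartogs'
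continuity principle.

\section{Scattering data associated with $\hat L$}

We write $u$ in place of $v_x$ and put $\jp=(1+p^2)^{1/2}$. Potentials
$u(x,y)$ are real, measurable, and of class $C^3$ in $x$ for each $y$. We do
not assume that $\int u\,dx=0$. We call $u$ {\it rapidly decreasing} if
\beq\label{decay}
|\partial_x^ku(x,y)|\le C_N(1+|x|+|y|)^{-N},\qquad 0\le k\le3,\quad
\text{for all }N .
\eeq
We call $u$ a {\it strip potential} if it is bounded, vanishes outside
$\Pi=\RR\times[y_-,y_+]$, and its $x$-derivatives up to order three are locally
bounded. A strip potential need not decay in $x$ or vanish at the edges of
$\Pi$.

In both cases, for $(\omega,p)\in\RR^2$ the equation
\beq\label{ode}
dx/dy=p+u(x,y)
\eeq
has a unique solution $x=r(\omega,y;p)$ with $r-py\to\omega$ as $y\to-\infty$.
Its graph $\gamma(\omega,p)$ is the {\it trajectory with label} $(\omega,p)$.
For strip potentials, trajectories and their neighbourhoods are taken in $\Pi$.
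The scattering datum is
\beq
\Delta(\omega,p)=\lim_{y\to+\infty}\big(r(\omega,y;p)-py\big)-\omega .
\eeq
The inverse of the increasing map $\omega\mapsto r$ is the Jost eigenfunction
$\varphi(x,y,p)$. The datum $\sigma$ of \cite{MS} is equivalent to $\Delta$,
because $\xi\mapsto\xi+\sigma(\xi,p)$ is the inverse of
$\omega\mapsto\omega+\Delta(\omega,p)$.

An index $j=1,2$ will refer to two potentials $u_1,u_2$. If their trajectories
coincide for a fixed $p$ and for all $\omega$ in an open interval, then
$u_1=u_2$ a.e.\ in the open band swept by these trajectories. This follows from
(\ref{ode}) for rational $\omega$ and from continuity in $x$.

\begin{theorem}\label{T1}
Let $u_1,u_2$ be strip potentials, and let $\Delta_1=\Delta_2$ on a connected
open set $\cU\subset\RR^2$. Suppose that $u_1=u_2$ a.e.\ in a neighbourhood of
one trajectory of $u_1$ with label in $\cU$. Then
$\gamma_1(\omega,p)=\gamma_2(\omega,p)$ for all $(\omega,p)\in\cU$, and
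$u_1=u_2$ a.e.\ on the union of these trajectories.
\end{theorem}

\begin{theorem}\label{T2}
Let $u_1,u_2$ be rapidly decreasing.

(a) Suppose that $\Delta_1=\Delta_2$ for $|\omega|>R\jp$, for some $R$. Then
$u_1=u_2$ a.e.\ outside a compact set. Moreover, the conclusion of Theorem
\ref{T1} holds for every connected open set $\cU$ on which $\Delta_1=\Delta_2$
and which contains a label with $|\omega|>R\jp$. In particular,
$u\mapsto\Delta$ is injective.

(b) Suppose that $u_1-u_2$ has compact support and that
$\Delta_1(\cdot,p)=\Delta_2(\cdot,p)$ for all $p$ in a set $\Sigma\subset\RR$
such that
\beq\label{entropy}
\int_I\log{\rm dist}(p,\Sigma)\,dp=-\infty
\eeq
for some bounded interval $I$. Then $u_1=u_2$ a.e.
\end{theorem}

Condition (\ref{entropy}) is that of Beurling and Carleson \cite{Ca}. It holds
for sets of positive measure, and also for the sequence $1/\log m$, $m\ge2$.
The use of analyticity in the spectral parameter for such limited angle
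problems goes back, as far as we know, to Novikov's work on the attenuated
X-ray transform \cite{No}.

\section{Inverse scattering transform}

\subsection{Direct problem}

In this subsection $u$ is rapidly decreasing. For smooth potentials, the
spectral data and the analytic eigenfunctions were constructed in
\cite{GSW,Wu}. We need other estimates, under weaker regularity, and so we give
a proof. The use of Beltrami equations, and the idea of the change of variables
in Lemma \ref{L2}, are taken from those papers.

Fix a real $\kappa\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and extend $u$
to complex $\zeta=\xi+i\eta$ by
\[
U(\zeta,y)=\kappa(\eta)\big(u(\xi,y)+i\eta\,u_x(\xi,y)\big).
\]
For real $p$, let $E_p$ be the map $\zeta(-\infty)\mapsto\zeta(+\infty)$ for
the equation $d\zeta/dy=U(\zeta+py,y)$. It is an orientation preserving
diffeomorphism of $\CC$, equal to the identity for $|\eta|\ge1$, and
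$E_p(\omega)=\omega+\Delta(\omega,p)$ on $\RR$. Since $\bar\partial U=0$ on
$\RR$, also $\bar\partial E_p=0$ on $\RR$.

The derivatives of $U$ of order at most two are bounded by an integrable
function of $y$. By Gronwall's lemma, $\zeta(y)-\zeta(-\infty)$, $DE_p$,
$DE_p^{-1}$ and $D^2E_p$ are bounded uniformly in $p$. Since that function
remains integrable after multiplication by $|y|$, we also have
\beq\label{Lip}
\|E_p-E_{p'}\|_{C^1}\le C|p-p'| .
\eeq
The line $x=\xi+py$ has distance $|\xi|/\jp$ from the origin and arc length
$\jp\,dy$. Hence the integral along it of the right side of (\ref{decay}) is
bounded by a multiple of $e_{N-1}$, where
\[
e_N(\xi,p)=\jp^{-1}\big(1+|\xi|/\jp\big)^{-N}.
\]
The equation and its variational equations therefore give, for all $N$,
\begin{gather}
|D^k(E_p-\id)(\zeta)|\le C_Ne_N(\xi,p),\qquad 0\le k\le2,\label{estE}\\
|\varphi-(x-py)|+|\varphi_x-1|\le C_Ne_N(x-py,p),\qquad
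C^{-1}\le\varphi_x\le C.\label{estphi}
\end{gather}

We recall the standard facts on the Beltrami equation
$\bar\partial W=\mu\,\partial W$ that we use \cite[Chs.~4, 5, 15]{AIM}. Let
${\cal C}$ be the convolution with $1/(\pi\zeta)$, and let
${\cal T}=\partial\,{\cal C}$. Given $k_0<1$, there is $q>2$ such that
$k_0{\cal T}$ has norm less than $1$ on $L^q$ and on $L^{q'}$, where
$q'=q/(q-1)$. Put $\|h\|=\|h\|_{L^q}+\|h\|_{L^{q'}}$, so that
$\sup|{\cal C}h|\le C\|h\|$. If $|\mu|\le k_0$ and $\|\mu\|<\infty$, the
{\it principal solution} is $W=\id+{\cal C}h$, with
$h=(I-\mu{\cal T})^{-1}\mu$. For two coefficients,
$h-\tilde h=(I-\mu{\cal T})^{-1}[(\mu-\tilde\mu)\partial\tilde W]$, and so
\beq\label{stab}
\sup|W-\tilde W|\le C\,\|(\mu-\tilde\mu)\,\partial\tilde W\| .
\eeq
If $\mu$ has compact support, $W$ is the unique quasiconformal solution of the
form $\zeta+O(1/\zeta)$. In general $W$ is quasiconformal, by truncation and
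(\ref{stab}). If $\mu$ is Lipschitz, $W$ is a $C^1$ diffeomorphism. In that
case the $C^{1/2}$ norm of $DW$ on a unit disc is bounded in terms of $k_0$,
the Lipschitz constant, and the oscillation of $W$ on the double disc.

\begin{lemma}\label{L1}
There are $C^1$ diffeomorphisms $W_p$ of $\CC$, $p\in\RR$, with the following
properties.

(i) $W_p$ is holomorphic for $\im\zeta>0$, and $W_p\circ E_p^{-1}$ is
holomorphic for $\im\zeta<0$. At real $\zeta$, $DW_p$ is the multiplication by
a complex number $W_p'(\zeta)\ne0$.

(ii) $W_p(\zeta)$ and $DW_p(\zeta)$ are continuous in $(p,\zeta)$, and
$DW_p(\zeta)\to I$ as $|p|+|\zeta|\to\infty$. For some $0<\alpha<1$ we have
$|W_p(\zeta)-\zeta|\le C\jp^{-\alpha}$.

(iii) There are locally H\"older continuous functions $c_k(p)$ such that, for
all $K\ge0$,
\beq\label{expansion}
\Big|W_p(\zeta)-\zeta-\sum_{k=1}^Kc_k(p)\zeta^{-k}\Big|
\le C_K\big(\jp/|\zeta|\big)^{K+1}.
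\eeq
\end{lemma}

\begin{proof}
Let $\mu_p=\bar\partial E_p/\partial E_p$ for $\eta<0$ and $\mu_p=0$ for
$\eta\ge0$. Uniformly in $p$, this function is Lipschitz and
$|\mu_p|\le k_0<1$. It is supported in $-1\le\eta\le0$ and bounded by $C_Ne_N$.
Its principal solution $W_p$ satisfies (i). Since $\|\mu_p\|\le C\jp^{-1/q}$,
the bound in (ii) holds with $\alpha=1/q$. It follows that $DW_p$ is bounded in
$C^{1/2}$, uniformly in $p$.

Thus $h_p=\mu_p\partial W_p$ is also bounded by $C_Ne_N$. Put
$c_k=\pi^{-1}\iint\zeta^{k-1}h_p\,d\xi\,d\eta$. Expanding the Cauchy kernel, we
find that the expression estimated in (\ref{expansion}) equals
\[
\zeta^{-K-1}\big(c_{K+1}+{\cal C}[\zeta^{K+1}h_p]\big).
\]
On the support of $h_p$ we have $|\zeta|^me_{N+m}\le\jp^me_N$, and
(\ref{expansion}) follows.

The case $K=0$, together with the bound in (ii), shows that
$W_p(\zeta)-\zeta\to0$ as $|p|+|\zeta|\to\infty$. Interpolation with the
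$C^{1/2}$ bound on $DW_p$ gives $DW_p\to I$. Finally, for $p,p'$ in a bounded
interval, (\ref{Lip}) and (\ref{estE}) give
\[
|\mu_p-\mu_{p'}|\le C_N|p-p'|^{1/2}(1+|\xi|)^{-N}.
\]
By (\ref{stab}), $\sup|W_p-W_{p'}|\le C|p-p'|^{1/2}$, and by interpolation
$\sup|DW_p-DW_{p'}|\le C|p-p'|^{1/6}$. This proves the continuity in (ii) and
the H\"older continuity of $c_k$.
\end{proof}

Let $\cA_*$ be the algebra of functions continuous in $\im p\ge0$, holomorphic
in $\im p>0$, and of at most polynomial growth. Let $\cA\subset\cA_*$ consist
of the functions that tend to $0$ at infinity. We identify these functions with
their boundary values. The Phragm\'en--Lindel\"of theorem gives
$\cA_*\cap C_0(\RR)=\cA$. The Fourier characterization of the disc algebra
shows that, for $F\in C_0(\RR)$,
\beq\label{moments}
F\in\cA\quad\Longleftrightarrow\quad
\int_\RR F(p)(p+i)^{-k}dp=0\quad\text{for all }k\ge2 .
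\eeq

For real $p$ we define
\beq
\psi(x,y,p)=W_p\big(\varphi(x,y,p)\big),\qquad\text{so that}\qquad
\psi_x=W_p'(\varphi)\varphi_x .
\eeq
This is the eigenfunction $\psi_+$ of \cite{MS}. By (\ref{estphi}) and Lemma
\ref{L1}, $\psi=x-py+O(\jp^{-\alpha})$ uniformly in $x,y$. For fixed $y$, the
function $\psi_x-1$ of $(x,p)$ belongs to $C_0(\RR^2)$.

\begin{lemma}\label{L2}
For fixed $y$, the functions $\psi-(x-py)$ and $\psi_x-1$ belong to $\cA$ and
depend continuously on $x$ in the supremum norm. Moreover $c_k\in\cA_*$ for all
$k$.
\end{lemma}

\begin{proof}
Suppose first that $u$ is supported in the square $|x|,|y|<\ell$. For
$\im p>0$, the equation $\hat L\Psi=0$ is a Beltrami equation in the variable
$x-iy$, with coefficient $-(p+u-i)/(p+u+i)$. This coefficient is holomorphic in
$p$ and has modulus less than $1$, locally uniformly in $p$. By the
Ahlfors--Bers theorem \cite{AB}, the quasiconformal solution fixing
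$0,1,\infty$ is holomorphic in $p$.

Outside the square this solution is a univalent function of $x-py$, of the form
$\beta_1(p)(x-py)+\beta_0(p)+O(|x-py|^{-1})$. The remainder is locally uniform
in $p$, by Cauchy's estimates, so $\beta_1\ne0$ and $\beta_0$ are holomorphic.
We obtain a solution $\Psi_p=x-py+O(|x-py|^{-1})$ that is holomorphic in $p$.
As a function of $x-py$, it is a homeomorphism of $\CC$ which is conformal
outside the disc of radius $\ell(1+|p|)$. By the classical bound for univalent
functions, it maps this disc into the double disc. Hence
$|\Psi_p-(x-py)|\le C(1+|p|)$ everywhere.

To find the boundary values, write $p=a+i\epsilon$ and put
\[
\Theta_p(x,y)=
\begin{cases}
\varphi(x,y,a)-i\epsilon y,& y\le\ell,\\
E_a^{-1}(x-py+i\epsilon\ell)-i\epsilon\ell,& y\ge\ell .
\end{cases}
\]
This is a bi-Lipschitz map of $\RR^2$ onto $\CC$, equal to $x-py$ outside a
compact set. For $y<\ell$ we have $\hat L\Theta_p=i\epsilon(\varphi_x-1)$ and
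$\hat L\bar\Theta_p=i\epsilon(\varphi_x+1)$. Therefore
$\Psi_p\circ\Theta_p^{-1}$ is the principal solution for the coefficient
\[
\nu_p(\zeta)=
\begin{cases}
0,&\eta>\epsilon\ell,\\
\big[(1-\varphi_x)/(1+\varphi_x)\big]\circ\Theta_p^{-1},&|\eta|<\epsilon\ell,\\
\mu_a(\zeta+i\epsilon\ell),&\eta<-\epsilon\ell .
\end{cases}
\]
As $p\to a_0\in\RR$, these coefficients are bounded by a constant less than
$1$, are supported in a fixed compact set, and converge a.e.\ to $\mu_{a_0}$.
Also $\Theta_p(x,y)\to\varphi(x,y,a_0)$. By (\ref{stab}),
$\Psi_p(x,y)\to\psi(x,y,a_0)$. Thus
$\psi-(x-py)\in\cA_*\cap C_0(\RR)=\cA$.

For general $u$, the potentials $\kappa(x/m)\kappa(y/m)u$ satisfy
(\ref{decay}) uniformly in $m$. For each real $p$, their $\varphi$ and $\mu_p$
converge pointwise to those of $u$ as $m\to\infty$. By (\ref{stab}) and
dominated convergence, so does their $\psi$. The functions $\psi-(x-py)$ are
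uniformly bounded, so the conditions (\ref{moments}) pass to the limit.

Since $\psi_x-1\in C_0(\RR^2)$, both functions in the statement depend
continuously on $x$, and the difference quotients of $\psi$ converge uniformly
in $p$. Hence $\psi_x-1\in\cA$. Finally, (\ref{estphi}) and (\ref{expansion})
show that
\[
\frac{x^K}{(p+i)^{K+1}}
\Big(\psi(x,0,p)-x-\sum_{k<K}c_k(p)x^{-k}\Big)
\longrightarrow\frac{c_K(p)}{(p+i)^{K+1}},\qquad x\to+\infty,
\]
uniformly on $\RR$. By induction on $K$, the limit belongs to $\cA$.
\end{proof}

\subsection{Inverse problem}

The boundary values of $\psi$ lie on the curves $\Gamma_p=W_p(\RR)$. This is a
nonlinear Riemann problem for $\psi$, and we first show that it has only one
solution. The argument by divided differences is classical for problems of this
kind; see \cite{We}.

\begin{lemma}\label{L3}
Let $G\in\cA_*$. If $G(p)\in\Gamma_p$ and $G(p)=x-py+O(\jp^{-\alpha})$ for real
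$p$, then $G=\psi(x,y,\cdot)$.
\end{lemma}

\begin{proof}
The function $Q(p,s,s')=(W_p(s)-W_p(s'))/(s-s')$, extended by $W_p'(s)$ for
$s=s'$, is continuous and has no zeros in $\RR^3$. It tends to $1$ uniformly as
$|p|\to\infty$. For a large fixed $s$, it is close to $1$ on the whole line
$\{(p,s,s):p\in\RR\}$. Hence it has a continuous argument which tends uniformly
to $0$ both as $p\to+\infty$ and as $p\to-\infty$.

Write $G(p)=W_p(s(p))$ with $s(p)$ real, and put $g=G-\psi\in\cA$. Then
$g=(s-\varphi)\,Q(p,s,\varphi)$, so $ge^{-i\vartheta}$ is real on $\RR$ for
some real $\vartheta\in C_0(\RR)$. Let $H$ be holomorphic in $\im p>0$, with
$\im H$ the Poisson integral of $\vartheta$. Since $\vartheta$ is continuous on
$\RR\cup\{\infty\}$, Zygmund's theorem \cite[Ch.~III]{Ga} shows that $e^{-H}$,
transferred to the unit disc, belongs to every Hardy space $H^m$ with
$m<\infty$.

The function $ge^{-H}$ is then in $H^1$ and has real boundary values, so it is
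constant. If the constant were not zero, $1/g$ would belong to
$L^m(dp/(1+p^2))$ for all $m<\infty$. This contradicts $g=O(\jp^{-\alpha})$.
Hence $g=0$.
\end{proof}

Now let $u_1,u_2$ be rapidly decreasing, and let $\cG$ be the interior of the
set where $\Delta_1=\Delta_2$. We assume that
\beq\label{far}
\cG\supset\{|\omega|>R\jp\}.
\eeq
The curve $\Gamma_{1,p}$ separates the domains
$\Omega_p^\pm=W_{1,p}(\{\pm\im\zeta>0\})$. Put
\beq
f^+(p,\cdot)=W_{2,p}\circ W_{1,p}^{-1},\qquad
f^-(p,\cdot)=W_{2,p}\circ E_{2,p}^{-1}\circ E_{1,p}\circ W_{1,p}^{-1}.
\eeq
These functions are continuous on $\RR\times\CC$, they map $\Gamma_{1,p}$ onto
$\Gamma_{2,p}$, and
\beq\label{fbound}
|f^\pm(p,w)-w|\le C\jp^{-\alpha}.
\eeq
By Lemma \ref{L1}, $f^\pm(p,\cdot)$ is holomorphic in $\Omega_p^\pm$. Moreover
$f^+=f^-$ at the point $W_{1,p}(\omega)$ exactly when
$\Delta_1(\omega,p)=\Delta_2(\omega,p)$.

Let $f=f^+$ on $\Omega_p^+\cup\Gamma_{1,p}$ and $f=f^-$ on $\Omega_p^-$. By
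Morera's theorem, {\it $f$ is continuous in $(p,w)$ and holomorphic in $w$
outside the closed set}
\[
B=\{(p,W_{1,p}(\omega)):(\omega,p)\in\RR^2\setminus\cG\}.
\]
On $B$ we have $|\im w|\le C$ and, by (\ref{far}), $|w|\le\rho\jp$ for some
$\rho>0$. Hence, by (\ref{fbound}) and Cauchy's estimates,
\beq\label{Laurent}
f(p,w)=w+\sum_{k\ge1}d_k(p)w^{-k}\quad(|w|>\rho\jp),\qquad
|d_k(p)|\le C\jp^{-\alpha}(\rho\jp)^k .
\eeq
Here we have used the identity $f(p,W_{1,p}(\zeta))=W_{2,p}(\zeta)$ and the
expansions (\ref{expansion}) as $\zeta\to+i\infty$, which exclude a constant
term. They also show that each $d_k$ is a polynomial, with constant
coefficients, in finitely many $c_{1,m}$ and $c_{2,m}$. Thus {\it $d_k$ belongs
to $\cA_*$ and is locally H\"older continuous on $\RR$}.

\begin{proposition}\label{P}
If $\cG$ satisfies (\ref{far}) and contains the half-line
$(-\infty,b]\times\{p_0\}$, then $\gamma_1(\omega,p_0)=\gamma_2(\omega,p_0)$
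for all $\omega\le b$. The same holds for half-lines directed to the right.
\end{proposition}

\begin{proof}
The second statement follows from the first by the reflection
$(x,\omega,p,u)\mapsto(-x,-\omega,-p,-u)$. To prove the first, fix a point
$(x_1,y)$ with $\varphi_1(x_1,y,p_0)\le b$. We must show that
$\varphi_2(x_1,y,p_0)=\varphi_1(x_1,y,p_0)$.

\smallskip
{\it Step 1: a continuation principle.} Let ${\cal X}$ be the Banach space of
the functions $w(p)=(p+i)(c+F(p))$, with $c\in\CC$, $F\in\cA$, and norm
$\sup|w(p)/(p+i)|$. Call $w$ {\it admissible} if $\im c\ne0$ and
$(p,w(p))\notin B$ for all real $p$. The admissible functions form an open set.
Indeed, for large $|p|$ the bound on $\im w$ in $B$ applies, and for bounded
$p$ we use compactness. For admissible $w$ the function
\[
N_w(p)=f(p,w(p))-w(p)
\]
belongs to $C_0(\RR)$. By (\ref{fbound}), its moments
$m_k(w)=\int N_w(p)(p+i)^{-k}dp$, $k\ge2$, are holomorphic along every complex
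line in the admissible set.

Call an admissible $w$ {\it regular} if all the $m_k$ vanish in a neighbourhood
of $w$. If a ball of admissible functions contains a regular one, then all the
$m_k$ vanish in the ball, by the identity theorem on the complex lines through
that function. Hence {\it regularity propagates along continuous paths of
admissible functions}.

\smallskip
{\it Step 2: a regular disc.} For $x\le x_1$ and $\lambda>0$ consider
\beq\label{discs}
w_{x,\lambda}(p)=\psi_1(x,y,p)+i\lambda(p-p_0)\,\partial_x\psi_1(x,y,p).
\eeq
By Lemma \ref{L2} this is a continuous family in ${\cal X}$, with
$c=-y+i\lambda$. Put $\Lambda=4(|y|+3\rho)$, $\tau=p-p_0$ and $X=x_0-p_0y$,
where $x_0<x_1$ is large and negative. Then $X<0$, and
$|\partial_x\psi_1(x_0,y,p)-1|\le1/4$ for $\im p\ge0$, by the maximum
principle. In this half-plane $|X+i\Lambda\tau|^2\ge X^2+\Lambda^2|\tau|^2$,
and therefore
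\[
|w_{x_0,\Lambda}(p)|\ge\tfrac12\big(|X|+\Lambda|\tau|\big)-|y||\tau|
-\tfrac14\Lambda|\tau|-C\ge3\rho\,|p+i| ,
\]
provided that $|X|/2-C\ge3\rho|p_0+i|$.

So $w_{x_0,\Lambda}$ is admissible, and every $w$ close to it satisfies
$|w(p)|\ge2\rho|p+i|$ for $\im p\ge0$. For such $w$, the function $d_kw^{-k}$
belongs to $\cA_*$ and is bounded on $\RR$ by $C2^{-k}\jp^{-\alpha}$. Hence it
belongs to $\cA$, and summing (\ref{Laurent}) gives $N_w\in\cA$. Thus
$w_{x_0,\Lambda}$ is regular.

\smallskip
{\it Step 3: an admissible path.} Choose $P>|p_0|$ such that
$|W_{1,p}'-1|\le1/10$ on $\RR$ for $|p|\ge P$. For these $p$, every chord of
$\Gamma_{1,p}$ is a real multiple of a number within $1/10$ of $1$. On the
other hand, $w_{x,\lambda}-\psi_1$ is a nonzero real multiple of
$iW_{1,p}'(\varphi_1)$, which is within $1/10$ of $i$. Hence
$w_{x,\lambda}(p)\notin\Gamma_{1,p}$ for $|p|\ge P$, for all $x$ and all
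$\lambda>0$.

It remains to consider $|p|\le P$. For $0<\lambda\le\Lambda$ we have
$w_{x_0,\lambda}(p)=x_0+O(1)$, with a bound independent of $x_0$. Taking $x_0$
more negative if necessary, we get $|w_{x_0,\lambda}(p)|>\rho\jp$. So
$w_{x_0,\lambda}$ is admissible for $0<\lambda\le\Lambda$.

Next, by Lemma \ref{L1}, as $\lambda\to0$,
\beq\label{side}
W_{1,p}^{-1}\big(w_{x,\lambda}(p)\big)
=\varphi_1+i\lambda(p-p_0)\big(\partial_x\varphi_1+o(1)\big),
\eeq
uniformly for $x_0\le x\le x_1$ and for $p$ in any bounded interval. Since
$\partial_x\varphi_1\ge C^{-1}$, there is $\lambda_0\in(0,\Lambda)$ such that
$w_{x,\lambda}(p)\notin\Gamma_{1,p}$ for these $x$, for $\lambda\le\lambda_0$,
and for $|p|\le P$, $p\ne p_0$. At $p=p_0$ we have
$w_{x,\lambda}=W_{1,p_0}(\omega)$ with $\omega=\varphi_1(x,y,p_0)\le b$. By
hypothesis, this point is not in $B$.

Hence the discs (\ref{discs}) are admissible along the polygonal path
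\[
(x_0,\Lambda)\to(x_0,\lambda_0)\to(x_1,\lambda_0)\to(x_1,\lambda),
\qquad 0<\lambda\le\lambda_0 .
\]
By Steps 1 and 2, all the moments $m_k(w_{x_1,\lambda})$ vanish.

\smallskip
{\it Step 4: the limit $\lambda\to0$.} By (\ref{side}), for fixed $p\ne p_0$
and small $\lambda$ the point $w_{x_1,\lambda}(p)$ lies in $\Omega_p^\pm$, with
the sign of $p-p_0$. Therefore $N_{w_{x_1,\lambda}}$ converges, pointwise and
boundedly, to $G-\psi_1(x_1,y,\cdot)$, where
\[
G(p)=f^\pm\big(p,\psi_1(x_1,y,p)\big)\qquad\text{for }\pm(p-p_0)\ge0 .
\]
The two formulas agree at $p_0$, so $G$ is continuous. By (\ref{fbound}) and
(\ref{moments}), $G-\psi_1\in\cA$ and $G=x_1-py+O(\jp^{-\alpha})$. Moreover
$G(p)\in\Gamma_{2,p}$ for all real $p$. Lemma \ref{L3}, applied to $u_2$, gives
$G=\psi_2(x_1,y,\cdot)$. At $p=p_0$ this reads
$W_{2,p_0}(\varphi_1)=W_{2,p_0}(\varphi_2)$, and so $\varphi_1=\varphi_2$ at
$(x_1,y,p_0)$.
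\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\cV\subset\cU$ be the set of labels for which $u_1=u_2$ a.e.\ near
$\gamma_1(\omega,p)$. It is open and not empty, and $\gamma_1=\gamma_2$ on it.
We claim that if $(a,p_0)\in\cV$, and $J\ni a$ is an open interval with
$J\times\{p_0\}\subset\cU$, then $J\times\{p_0\}\subset\cV$.

After changing both potentials for a null set of values of $y$, they coincide
near $\gamma=\gamma_1(a,p_0)$. Let $\tilde u$ be equal to $u_1$ on the left of
$\gamma$ and to $u_2$ on its right. This is again a strip potential. Take
$b\in J$ with $b>a$. Multiply $u_1$ and $\tilde u$ by $\kappa(x/m)$, with $m$
so large that this factor is $1$ near all the trajectories
$\gamma_j(\omega,p_0)$, $a\le\omega\le b$, $j=1,2$. The two new potentials have
compact support, so they satisfy (\ref{far}).

Their data also agree near every label $(\omega,p_0)$ with $\omega\le b$. For
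$\omega\le a$, the trajectory lies on $\gamma$ or on its left, and the two
potentials coincide near it. For $a\le\omega\le b$, the trajectories with
nearby labels are those of $u_1$ and of $u_2$ respectively, and
$\Delta_1=\Delta_2$ on $\cU$. Proposition \ref{P} now gives
$\gamma_1(\omega,p_0)=\gamma_2(\omega,p_0)$ for $a\le\omega\le b$. The case
$b<a$ is symmetric. Hence $u_1=u_2$ a.e.\ in the band swept by
$J\times\{p_0\}$, which proves the claim.

Now let $(\omega_*,p_*)\in\cU$ be a limit of points $(a_m,p_m)\in\cV$. Choose a
small open interval $J\ni\omega_*$ such that $J\times\{p\}\subset\cU$ for $p$
near $p_*$. For large $m$, the claim shows that $u_1=u_2$ a.e.\ in the band
swept by $J\times\{p_m\}$. By continuous dependence on $p$, this band contains
a neighbourhood of $\gamma_1(\omega_*,p_*)$ when $m$ is large. Thus $\cV$ is
closed in $\cU$, and $\cV=\cU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
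(a) By Proposition \ref{P}, the trajectories with $|\omega|>R\jp$ coincide, and
$u_1=u_2$ a.e.\ on their union. This union contains the exterior of a disc,
because $\varphi_1-(x-py)$ is bounded and
$\sup_p|x-py|/\jp=(x^2+y^2)^{1/2}$.

Restrict both potentials to a strip $\Pi$ containing the disc. The flows below
and above $\Pi$ are the same for $u_1$ and $u_2$. So the data of the
restrictions agree at the label $(r(\omega,y_-;p)-py_-,\,p)$ if and only if
$\Delta_1(\omega,p)=\Delta_2(\omega,p)$. This change of labels is a
homeomorphism, and Theorem \ref{T1} applies.

(b) Every trajectory stays at a uniformly bounded distance from the line
$x=\omega+py$. Since $u_1-u_2$ has compact support, (\ref{far}) holds for some
$R$. For $p\in\Sigma$ the function $f(p,\cdot)$ is entire, so $d_k(p)=0$ for
all $k$. By H\"older continuity,
$|d_k(p)|\le C_k\,{\rm dist}(p,\Sigma)^{\beta}$ on $I$ for some $\beta>0$.
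Hence $\int_I\log|d_k|\,dp=-\infty$.

For a nonzero element of $\cA_*$, the logarithm of the modulus is locally
integrable on $\RR$ \cite[Ch.~II]{Ga}. Therefore all the $d_k$ vanish
identically. For every real $p$, the identity theorem then gives $f^\pm=\id$ on
$\Omega_p^\pm$. Thus $f^+=f^-$ on $\Gamma_{1,p}$, that is,
$\Delta_1=\Delta_2$ everywhere, and (a) applies.
\end{proof}

\subsection{$t$-evolution of the data and unique continuation}

By a {\it solution of the $n$-th flow} in $\Pi\times[t_0,t_1]$ we mean smooth
real functions $v,A_1=v_x,A_2,\dots,A_n$, with all the $A_k$ bounded, such that
the vector fields (\ref{Lax}) commute for all $p$. Treating the $A_k$ as
unknowns leaves free the choice of $\partial_x^{-1}$ in the recursion operator
of \cite{MS}. No decay and no smallness are assumed.

\begin{theorem}\label{T3}
Let $n\ge2$, and consider two solutions of the $n$-th flow whose coefficients
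$A_1,\dots,A_n$ agree on the planes $y=y_\pm$. Let $J$ be the set of times $t$
at which $\partial_xv_1=\partial_xv_2$ on some half-strip
$\Pi\cap\{x\le x_0(t)\}$. If $J$ contains two different times, then
$\partial_xv_1=\partial_xv_2$ on the whole of $\Pi$ at every time in $J$.
\end{theorem}

For equation (\ref{Pavlov}) the boundary condition is the equality of $v_x$ and
$v_y$. In particular, {\it two smooth solutions of (\ref{Pavlov}) with bounded
$v_x,v_y$ are equal if their difference stays supported in a fixed compact
subset of the plane during a time interval, however short}. The restriction
$n\ge2$ is necessary, since the flow $n=1$ is the translation in $y$. Theorem
\ref{T3} is an analogue of the two-time theorems for the Korteweg--de Vries
equation \cite{Zh,KPV}.

\begin{proof}
We label the trajectories by their position $X$ at $y=y_-$. Let $S_j(t)$ map
$X$ to the position at $y=y_+$, for the $j$-th solution at time $t$ and a given
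$p$. Let $Z_\pm(t,s)$ be the flows of $\hat M_n$ on the planes $y=y_\pm$, from
time $s$ to time $t$. They are the same for the two solutions. Since $\hat L$
and $\hat M_n$ commute,
\beq\label{evol}
S_j(t)\circ Z_-(t,s)=Z_+(t,s)\circ S_j(s).
\eeq

Take $s<t$ in $J$, and $p>1$. If $X<x_0(s)-Cp$, the trajectory at time $s$
stays in the half-strip, so $S_1(s)X=S_2(s)X$. The map $Z_-(t,s)$ is an
increasing bijection which moves every point to the right by at least
$(t-s)(p^n-Cp^{n-1})$. By (\ref{evol}), $S_1(t)=S_2(t)$ on the connected open
set
\[
\cU=\big\{(X,p):\ p>1,\ \ X<x_0(s)-Cp+(t-s)(p^n-Cp^{n-1})\big\}.
\]
This set contains trajectories that lie in $x<x_0(t)$, so Theorem \ref{T1}
applies at time $t$.

For every $p>1$, the trajectory through a given point $(x,y)\in\Pi$ has
$X\le x+C$. Since $n\ge2$, its label belongs to $\cU$ when $p$ is large. Hence
$\partial_xv_1=\partial_xv_2$ in all of $\Pi$ at time $t$. By (\ref{evol}), the
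maps $S_1$ and $S_2$ now coincide for all $X$, $p$ and all times. Theorem
\ref{T1} with $\cU=\RR^2$ gives the conclusion at each time in $J$.
\end{proof}

\section{One-parameter families of dynamical systems}

We end with two consequences for the systems (\ref{ode}), and with some
comments on the hypotheses.

The first consequence is a statement of Holmgren type. {\it If two strip
potentials agree on one side of a trajectory of $u_1$, and their data agree
near its label, then they agree a.e.\ on a full neighbourhood of the
trajectory.} Indeed, a small disc of labels contains trajectories that lie
strictly on that side, and Theorem \ref{T1} applies. The strip can be as thin
as we like, so only short trajectories near a given point need to be observed.

The second concerns an opaque compact obstacle $K$ and rapidly decreasing
potentials. {\it If $\Delta_1=\Delta_2$ for the trajectories of $u_1$ that miss
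$K$, then $u_1=u_2$ a.e.\ on the union of the trajectories that can be moved to
infinity without meeting $K$.} This is Theorem \ref{T2}(a), since the labels of
the trajectories missing $K$ form an open set containing $\{|\omega|>R\jp\}$
for large $R$. Taking $u_1=0$ and $K$ convex, we find that a potential vanishes
a.e.\ outside $K$ if and only if $\Delta(\omega,p)=0$ for all the lines
$x=\omega+py$ that miss $K$.

The region in Theorem \ref{T1} is optimal, because a change of the potential
away from the observed trajectories does not affect their data. The known
trajectory and the connectedness of $\cU$ are both needed. To see it, take
$u_1=0$ and $u_2=a(y)\beta(x)$, where $a,\beta\in C_c^\infty$, $a\not\equiv0$,
$\int a=\int\beta=0$, and $\beta=1$ on a large interval centred at $0$. Then
$u_2=v_x$ with $v\in C_c^\infty(\RR^2)$. We have $\Delta_2=0$ near the label
$(0,0)$ and for all distant labels, but $u_2$ does not vanish along
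$\gamma_1(0,0)$.

Our results concern uniqueness. They do not give an inversion formula or a
stability estimate for local data, and we do not know whether condition
(\ref{entropy}) is necessary.

\end{document}
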